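\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\rt}{\widetilde\rho}
\newcommand{\at}{\widetilde\alpha_0}
\newcommand{\supp}{\operatorname{supp}}

\title[Positivity and exact decay of the electron density]
{Absence of nodal surfaces and exact decay of the atomic one-electron density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density $\rho$ of an arbitrary exponentially decaying
eigenfunction of an atom with $N\ge2$ electrons. We prove that $\rho$ vanishes
on no surface, so that its spherical average $\rt(r)$ is positive for $r>0$. We
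also prove that $\rt\,'/\rt\to-2\alpha_0$, where $\alpha_0$ is the decay rate of
the eigenfunction in $\R^{3N}$. This removes the factor $\sqrt N$ from the lower
bound of Fournais, Hoffmann-Ostenhof, Hoffmann-Ostenhof and S\o rensen. Under a
non-threshold condition, which holds for ground states with large nuclear
charge, we find the leading term of $\rho$ at infinity. Finally, we show that
the ground state density in a spin sector can decay strictly faster than the
ionization energy predicts.
\end{abstract}

\maketitle

\section{Introduction and results}

Consider an atom with $N\ge2$ electrons and a nucleus of charge $Z>0$ fixed at
the origin. Its Hamiltonian, with domain $W^{2,2}(\R^{3N})$, is
\begin{equation}\label{H}
 H=-\Delta+V,\qquad
 V(\bx)=-\sum_{j=1}^N\frac Z{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
where $\bx=(x_1,\dots,x_N)$ and $x_j=(x_{j,1},x_{j,2},x_{j,3})\in\R^3$. Let
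$H\psi=E\psi$ with $\psi\ne0$. The \emph{one-electron density} of $\psi$ and its
spherical average are
\begin{equation*}
 \rho(x)=\sum_{j=1}^N\int_{\R^{3N-3}}|\psi(x,\hat\bx_j)|^2\,d\hat\bx_j,\qquad
 \rt(r)=\int_{\Sp}\rho(r\omega)\,d\omega .
\end{equation*}
Here $x$ occupies the $j$-th place and $\hat\bx_j$ collects the other variables.
We compare the two decay rates
\begin{align*}
 \alpha_0&=\sup\big\{\alpha\,\big|\,e^{\alpha|\bx|}\psi\in L^2(\R^{3N})\big\},\\
 \at&=\sup\big\{\alpha\,\big|\,e^{2\alpha r}\rt\in L^1(\R_+;r^2dr)\big\},
\end{align*}
which trivially satisfy $\alpha_0\le\at\le\sqrt N\alpha_0$.

As in the paper \cite{FHHS} of Fournais, M.~and T.~Hoffmann-Ostenhof and
S\o rensen, the standing assumption is exponential decay, that is, $\alpha_0>0$.
It holds whenever $E$ is not a threshold \cite{FH}, and whenever $E$ lies below
the essential spectrum in the symmetry class of $\psi$ \cite{CT}. The density is
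then bounded, and it is real analytic in $\R^3\setminus\{0\}$ \cite{Ark}.

For $N=N_1+N_2$, let $H_{N_1,N_2}$ be the restriction of $H$ to functions which
are antisymmetric in the first $N_1$ and in the last $N_2$ variables. An
eigenfunction at the bottom $E_{N_1,N_2}$ of its spectrum is called a
\emph{ground state}. Our first two theorems require no symmetry, and $E$ may be
embedded in the essential spectrum.

\begin{thm}\label{thm:pos}
Let $\psi$ be an eigenfunction of $H$. Then the zero set of $\rho$ contains no
piece of a $C^1$ surface, and it has Hausdorff dimension at most one. In
particular,
\begin{equation}\label{pos}
 \rt(r)>0\quad\text{for all } r>0 .
\end{equation}
\end{thm}

\begin{remark}\label{rem:pos}\
\begin{enumerate}
\item[(i)] For ground states, $\rt>0$ on $[0,\infty)$ was proved by a
variational argument in \cite[Theorem 1.2]{FHHS}. Our proof is local, and
applies unchanged to molecules with fixed nuclei. For the role of nodal planes
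in density functional theory see \cite{GGB}.
\item[(ii)] The bound on the dimension is optimal, and $r=0$ must be excluded in
\eqref{pos}. Restrict $H_{2,0}$ to the functions which are odd under reflection
of both electrons in every plane containing the third axis. In such a function
neither electron has a component of angular momentum zero. Hence the essential
spectrum lies in $[-Z^2/16,\infty)$, while
$(x_1\times x_2)_3\,e^{-Z(|x_1|+|x_2|)/4}$ has energy $-Z^2/8+O(Z)$. So there is
an eigenfunction for large $Z$. If one electron is on the axis, then one of the
reflections fixes both. Thus $\rho=0$ on the whole axis.
\end{enumerate}
\end{remark}

The second theorem determines the decay rate of the density.

\begin{thm}\label{thm:rate}
Let $\psi$ be an eigenfunction of $H$. Then $\at=\alpha_0\le Z/2$, and
\begin{equation}\label{rate}
 \lim_{r\to\infty}\frac{\ln\rt(r)}r
 =\lim_{r\to\infty}\frac{\rt\,'(r)}{\rt(r)}=-2\alpha_0 .
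\end{equation}
\end{thm}

\begin{remark}
For $E$ below the essential spectrum of $H_{N_1,N_2}$, \cite[Theorem 1.4]{FHHS}
places the limit points of $r^{-1}\ln\rt(r)$ in $[-2\sqrt N\alpha_0,-2\alpha_0]$.
Goto \cite{Goto} recently proved \eqref{rate} with $\at$ in place of $\alpha_0$,
for eigenvalues below the fermionic essential spectrum and in certain cases at
its bottom. The equality $\at=\alpha_0$ is obtained in
\cite[Proposition 3.1]{Goto} under the further hypothesis that $E+\alpha_0^2$ is
less than the ground state energy of $N-2$ electrons. It is established there
for ground states with $N=3$ and large $Z$. Theorem~\ref{thm:rate} needs no
hypothesis on the position of $E$ or of $E+\alpha_0^2$.
\end{remark}

By continuity the two theorems give a global lower bound.

\begin{cor}
Let $\psi$ be an eigenfunction of $H$, and let $\alpha>\alpha_0$, $r_0>0$. Then
there is $c>0$ such that $\rt(r)\ge c\,e^{-2\alpha r}$ for all $r\ge r_0$.
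\end{cor}

We turn to the prefactor. By the \emph{ions} of $H_{N_1,N_2}$ we mean
$H_{N_1-1,N_2}$ and $H_{N_1,N_2-1}$, omitting an operator with a negative index.
Let $\Sigma_1$ be the lowest point of their spectra, and $\Sigma_2$ the lowest
point of their essential spectra. By the HVZ theorem,
$\Sigma_1=\inf\sigma_{\rm ess}(H_{N_1,N_2})$. Let $\mathcal T$ be the countable
set of those numbers $\ge\Sigma_2$ which are either zero or an eigenvalue of
\eqref{H} with at most $N-2$ electrons.

\begin{thm}\label{thm:asy}
Let $\psi$ be an eigenfunction of $H_{N_1,N_2}$, and assume that
$\lambda:=E+\alpha_0^2\notin\mathcal T$.

Then $\lambda$ is an eigenvalue of one of the ions, and there is a polynomial
$\mathcal A\ge0$ on $\Sp$, not identically zero, such that, uniformly in $\omega$,
\begin{equation}\label{asy}
 \rho(r\omega)=\big(\mathcal A(\omega)+o(1)\big)\,
 r^{\frac{Z-N+1}{\alpha_0}-2}\,e^{-2\alpha_0r},\qquad r\to\infty .
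\end{equation}
\end{thm}

For $N=2$ we have $\mathcal T=\{0\}$. Since $\alpha_0\le Z/2$, \eqref{asy} then
holds for every eigenvalue $E<\Sigma_1=-Z^2/4$.

Let $\epsilon=\Sigma_1-E$ be the ionization energy. The classical upper bound of
\cite{AHHM} has the form \eqref{asy} with $\sqrt\epsilon$ in place of $\alpha_0$.
A matching lower bound is known for positive ground states \cite{AHHM,Goto2}. In
\cite[Remark 1.3]{Goto} it is conjectured for the absolute fermionic ground
state, which corresponds to $|N_1-N_2|\le1$.

\begin{thm}\label{thm:Z}
Fix $N_1,N_2$. If $Z$ is large enough, then every ground state of $H_{N_1,N_2}$
satisfies $E+\alpha_0^2<\Sigma_2$, and hence \eqref{asy}. Moreover:
\begin{enumerate}
\item[\rm(i)] If $N_1-1=N_2=1^2+2^2+\dots+m^2$ with $m\ge1$, then
$\alpha_0=\sqrt\epsilon$ for all large $Z$.
\item[\rm(ii)] There are $N_1,N_2$ such that $\alpha_0>\sqrt\epsilon>0$ for all
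large $Z$ and every ground state.
\end{enumerate}
\end{thm}

\begin{remark}\
\begin{enumerate}
\item[(i)] Part (i) proves the conjecture for $N=3,11,29,\dots$ and large $Z$.
For $N=3$ the exponent, without the prefactor, is \cite[Theorem 1.5]{Goto}. Part
(ii) shows that the corresponding statement for ground states of general
$H_{N_1,N_2}$ is false. So $\alpha_0$ cannot be replaced by $\sqrt\epsilon$ in
\eqref{rate}, even for ground states.
\item[(ii)] In our example $N_1-N_2$ is large, so the conjecture itself remains
open in general. We also leave open whether \eqref{asy} holds when
$\lambda\in\mathcal T$, and whether a ground state density can vanish at points
or on curves (see \cite[Remark 1.3]{FHHS}).
\end{enumerate}
\end{remark}

\section{Proof of positivity}

We examine $\psi$ where two electrons meet on a hypothetical nodal surface.
Write $s=|x_1-x_2|$. We use the following fact several times.
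\begin{itemize}
\item[$(*)$] Fix all variables but $x_2$. If $A,B$ are analytic in a ball
containing $x_1$, and $A+sB=0$ there, then $A=B=0$.
\end{itemize}
Indeed, on a line through $x_1$ the relation $A(t)+|t|B(t)=0$ continues
analytically to both of the relations $A(t)\pm tB(t)=0$.

The operator
\[
 TB:=s\Delta(sB)=4B+2(x_1-x_2)\cdot(\nabla_1-\nabla_2)B+s^2\Delta B
\]
maps the homogeneous polynomials of each degree into themselves, and it is
injective on them. For if $TQ=0$, then $sQ\in W^{2,2}_{\rm loc}$ is harmonic,
hence analytic, and $(*)$ gives $Q=0$.

\begin{lemma}\label{lem:poly}
Put $a=x_{1,3}$ and $b=x_{2,3}$. Let $Q$ be a real homogeneous polynomial on
$\R^{3N}$ such that $P=TQ$ is harmonic. If $P$ and $Q$ both vanish on $\{ab=0\}$,
then $Q=0$.
\end{lemma}

\begin{proof}
Let $d$ be the degree, and let $\sigma_a,\sigma_b$ be the reflections
$a\mapsto-a$ and $b\mapsto-b$. By the reflection principle, $P$ is odd under
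both. The map $\sigma_a\sigma_b$ preserves $s$ and $P$. Since $T$ is injective,
it also preserves $Q$. Hence
\[
 v=sQ+(sQ)\circ\sigma_b
\]
is even in $a$ and in $b$, and it vanishes on $\{ab=0\}$. So $v$ and its normal
derivative vanish on the boundary of $\Omega=\{a>0,\,b>0\}$. Moreover,
\[
 \Delta v=WP,\qquad W=\frac1s-\frac1{\tilde s},\qquad
 \tilde s=s\circ\sigma_b=\sqrt{s^2+4ab}.
\]
Let $\partial=\partial_a+\partial_b$. Then $\partial s=0$, so in $\Omega$ we have
$W>0$ and $\partial W=2(a+b)\tilde s^{-3}>0$.

Put $c=(3N+2d-2)/2$ and $g=e^{-|\bx|^2}$. The polynomial
\[
 P_1=|\bx|^2\partial P-2c\,(a+b)P
\]
is harmonic, because $\Delta(|\bx|^2\partial P)=4c\,\partial P$ and
$\Delta((a+b)P)=2\partial P$. Both $P_1$ and $v$ are homogeneous of degree $d+1$.
Green's formula and Euler's identity therefore give
\begin{equation}\label{green}
 \int_\Omega gWPP_1=\int_\Omega g\,(P_1\Delta v-v\Delta P_1)
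 =2\int_\Omega g\,\bx\cdot(P_1\nabla v-v\nabla P_1)=0 .
\end{equation}
On the other hand, $WP\partial P$ is homogeneous of degree $2d-2$. We integrate
first in polar coordinates and then by parts, using $W\in W^{1,1}_{\rm loc}$ and
$P=0$ on $\partial\Omega$:
\[
 \int_\Omega g|\bx|^2WP\partial P=c\int_\Omega gWP\partial P
 =c\int_\Omega gP^2\big((a+b)W-\tfrac12\partial W\big).
\]
Thus \eqref{green} says that
$\int_\Omega gP^2\big((a+b)W+\frac12\partial W\big)=0$. It follows that $P=0$,
and so $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Suppose that $\rho=0$ on a piece $S$ of a $C^1$ surface. By continuity, $\psi=0$
whenever $x_1\in S$ or $x_2\in S$. Passing to the real or imaginary part, we may
take $\psi$ real. Choose $p\in S\setminus\{0\}$ and
$\bx^0=(p,p,x_3^0,\dots,x_N^0)$ with $0,p,x^0_3,\dots,x^0_N$ distinct. Near a
point where only $x_1$ and $x_2$ coincide, \cite[Theorem 1.4]{KS} states that
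\[
 \psi=A+sB\quad\text{with $A,B$ real analytic.}
\]
The function $U=V-E-1/s$ is analytic near $\bx^0$. We multiply
$\Delta\psi=(1/s+U)\psi$ by $s$ and apply $(*)$, which gives
\begin{equation}\label{AB}
 TB=A+s^2UB,\qquad \Delta A=B+UA .
\end{equation}
If $B\equiv0$, then $\psi=0$ near $\bx^0$. This is impossible, since $\psi$ is
analytic on the connected, dense set where $V$ is regular. So let $Q\ne0$ be the
lowest homogeneous term in the Taylor series of $B$ at $\bx^0$. By \eqref{AB},
the lowest term of $A$ is $P=TQ$, and $\Delta P=0$.

By $(*)$ and its analogue with $x_1,x_2$ interchanged, $A$ and $B$ vanish on
$\{x_1\in S\}\cup\{x_2\in S\}$ near $\bx^0$. Hence $P$ and $Q$ vanish on the two
tangent hyperplanes. After a rotation of $\R^3$, and in coordinates centred at
$\bx^0$, these are $\{a=0\}$ and $\{b=0\}$. This contradicts
Lemma~\ref{lem:poly}.

Finally, the zero set of $\rho$ in $\R^3\setminus\{0\}$ is real analytic, and so
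it is a countable union of analytic submanifolds. We have shown that none of
them has dimension greater than one.
\end{proof}

\section{Discussion and proof of decay}

\subsection{Discussion and preliminaries}
The function $e^{-(|x_1+x_2|+|x_1-x_2|)/\sqrt2}$ from \cite[Example 3.2]{FHHS} has
$\at=\sqrt2\,\alpha_0$. It is an eigenfunction of an operator with attractive
potentials in $x_1\pm x_2$. So Theorem~\ref{thm:rate} fails for general $N$-body
operators. We shall exploit that the repulsion has a favourable sign against
every convex weight. The commutator method goes back to \cite{FH,FHHH}. For one
particle, independence of the decay rate of the direction is proved in
\cite{HS}, and Proposition~\ref{prop:iso} is a many-body relative of that result.

Let $\Psi$ be the vector whose components are the real and imaginary parts of
$((N-1)!)^{-1/2}\,\psi\circ\pi$, where $\pi$ runs through the permutations of the
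electrons. Then $H\Psi=E\Psi$, the function $|\Psi|^2$ is symmetric, and
$\rho(x)=\int|\Psi(x,\hat\bx_1)|^2d\hat\bx_1$. We write $r=|x_1|$ and regard
$\Psi(r)$ as an element of $L^2(\Sp\times\R^{3N-3})$, so that
$\|\Psi(r)\|^2=\rt(r)$. Uniformly in $\bx$,
\begin{equation}\label{apriori}
 \|\Psi\|_{W^{1,\infty}(B(\bx,1))}+\|\Psi\|_{W^{2,2}(B(\bx,1))}
 \le C\|\Psi\|_{L^2(B(\bx,3))};
\end{equation}
see \cite{Simon} and \cite[Theorem 1.2]{AHP}. Hence exponential $L^2$-bounds on
$\Psi$ carry over to its first two derivatives, and they hold pointwise for
$\Psi$ and $\nabla\Psi$.

Let $u\in W^{2,2}$ be real. Near $\supp u$, let $\phi$ and $U$ be smooth, with
$U$, $\nabla U$ and the derivatives of $\phi$ of orders one to four bounded. Let
$\phi''$ be the Hessian, and put $A=2\nabla\phi\cdot\nabla+\Delta\phi$. Then
\begin{equation}\label{virial}
 \langle(H+U)u,Au\rangle=\int2\phi''(\nabla u,\nabla u)
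 -\big(\tfrac12\Delta^2\phi+\nabla\phi\cdot\nabla(V+U)\big)|u|^2 .
\end{equation}
This follows by partial integration for $u\in C_0^\infty$, and in general by
Hardy's inequality and approximation. If $u=\chi e^\phi\Psi$ with a cut-off
function $\chi$, then
\begin{equation}\label{conj}
 (H-E-|\nabla\phi|^2)u+Au=\mathcal R:=
 -e^\phi\big(2\nabla\chi\cdot\nabla\Psi+(\Delta\chi)\Psi\big).
\end{equation}
Taking the scalar product with $Au$ and using \eqref{virial}, we get
\begin{multline}\label{comm}
 \tfrac12\|Au\|^2+\int2\phi''(\nabla u,\nabla u)\\
 +\int\big(2\phi''(\nabla\phi,\nabla\phi)-\tfrac12\Delta^2\phi
 -\nabla\phi\cdot\nabla V\big)|u|^2\le\tfrac12\|\mathcal R\|^2 .
\end{multline}

\begin{lemma}\label{lem:rep}
Let $G$ be convex on $\R^{3N}$, and let $\chi$ be invariant under the interchange
$\pi$ of $x_i$ and $x_j$. Then, provided the integral converges absolutely,
\[
 \int\chi^2|\Psi|^2\,\nabla G\cdot\nabla|x_i-x_j|^{-1}\,d\bx\le0 .
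\]
\end{lemma}

\begin{proof}
We have $\nabla|x_i-x_j|^{-1}=-(\bx-\pi\bx)|x_i-x_j|^{-3}$. Average the integrand
over $\bx$ and $\pi\bx$, and use
$(\nabla G(\bx)-\nabla G(\pi\bx))\cdot(\bx-\pi\bx)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
By \eqref{pos} we may define, for $r>0$,
\[
 \kappa=-\frac{\rt\,'}{2\rt},\qquad
 \tau(r)=\frac1{\rt(r)}\int_r^\infty\rt(s)\,ds .
\]
The next lemma is a form of the virial inequality in \cite[Section 2]{Goto}.
There $\tau$ is controlled by means of a spectral gap. We shall control it by
the inequality itself.

\begin{lemma}
On $(0,\infty)$ we have
\begin{equation}\label{ode}
 \kappa'\le\frac{Z\tau-1}{r^2},\qquad \tau'=2\kappa\tau-1 .
\end{equation}
\end{lemma}

\begin{proof}
The second relation is immediate. Let $0\le\zeta\in C_0^\infty(0,\infty)$, and let
$g''=\zeta$ with $g=0$ near zero. Then $\phi=g(|x_1|)$ is convex,
$\phi''(\nabla\Psi,\nabla\Psi)\ge\zeta|\partial_r\Psi|^2$, and
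$\Delta^2\phi=\zeta''+4\zeta'/r$. From \eqref{virial} with $u=\Psi$, $U=-E$, and
from Lemma~\ref{lem:rep},
\[
 4\int\zeta\,\|\partial_r\Psi(r)\|^2r^2dr
 -\int\Big(\zeta''+\frac{4\zeta'}r\Big)\rt\,r^2dr\le2Z\int g'\rt\,dr .
\]
After partial integration this reads
$r^2\rt\,''\ge4r^2\|\partial_r\Psi(r)\|^2+2\rt-2Z\tau\rt$. Now use
$(\rt\,')^2\le4\rt\,\|\partial_r\Psi(r)\|^2$.
\end{proof}

\begin{lemma}\label{lem:kappa}
We have $\lim_{r\to\infty}\kappa(r)=\at\le Z/2$. If $0<a<\at$, then
\begin{equation}\label{kappa}
 \kappa(r)\ge a-\frac Z{ar}\quad\text{for all } r>2Z/a^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(r)=e^{2ar}\int_r^\infty\rt$ is positive and tends to zero. So
there are arbitrarily large $R$ with $F'(R)<0\le F''(R)$, since otherwise $F'$
would eventually be negative and decreasing. As
\[
 F'=e^{2ar}\rt\,(2a\tau-1),\qquad F''=e^{2ar}\rt\,(4a^2\tau-4a+2\kappa),
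\]
such an $R$ satisfies $\tau(R)<1/(2a)$ and $\kappa(R)>a$.

Let $(r_1,R]$ be the largest interval of this form in $(2Z/a^2,R]$ on which
$\kappa>a/2$. There $(\tau-1/a)e^{-ar}$ increases by \eqref{ode}, so $\tau<1/a$.
By \eqref{ode} again, $\kappa+Z/(ar)$ decreases there. Hence
$\kappa\ge a-Z/(ar)$ on $[r_1,R]$, which forces $r_1=2Z/a^2$. Letting
$R\to\infty$ we obtain \eqref{kappa}, and $\kappa+Z/(ar)$ decreases to a finite
limit. By the definition of $\at$, this limit is $\at$. It follows that
$\tau\to1/(2\at)$.

Suppose that $\at>Z/2$, and let $(r_0,\infty)$ be the largest half-line in
$(0,\infty)$ on which $Z\tau<1$. There $\kappa$ decreases, so $\kappa\ge\at$ and
$Z\tau\le Z/(2\at)<1$. Hence $r_0=0$, and $\kappa'\le-c/r^2$ on $(0,\infty)$ with
$c>0$. Then $\kappa\ge c/r$, so $\rt$ is unbounded near zero, which is false.
\end{proof}

Theorem~\ref{thm:rate} follows from Lemma~\ref{lem:kappa} and the next
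proposition.

\begin{prop}\label{prop:iso}
We have $\at=\alpha_0$.
\end{prop}

\begin{proof}
For $1\le k\le N$ let
$\beta_k=\sup\{\beta\,|\,e^{\beta|(x_1,\dots,x_k)|}\Psi\in L^2\}$. Then
$\at=\beta_1\ge\dots\ge\beta_N=\alpha_0$. If the claim fails, there is $k\ge2$
with $\beta_{k-1}>\beta_k=\alpha_0$. Write $\bx=(y,z)$ with $y=(x_1,\dots,x_k)$.
Fix $\delta>0$ so small that $\beta_{k-1}\sqrt{1-16\delta^2}>\alpha_0$, and let
\[
 \Gamma=\big\{\,|\bx|>2,\quad |z|<\delta|y|,\quad
 |x_j|>4\delta|y|\ \text{for all } j\le k\,\big\}.
\]
If $|z|\ge\delta|y|$, then $|\bx|\ge\sqrt{1+\delta^2}\,|y|$. If
$|x_j|\le4\delta|y|$, then the other $k-1$ entries of $y$ have norm at least
$\sqrt{1-16\delta^2}\,|y|$. Since $|\Psi|^2$ is symmetric, there is therefore
$\gamma>\alpha_0$ with
\begin{equation}\label{good}
 \int_{\R^{3N}\setminus\Gamma}e^{2\gamma|y|}\big(|\Psi|^2+|\nabla\Psi|^2\big)<\infty .
\end{equation}
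Choose a smooth $\chi$ with $0\le\chi\le1$ and bounded derivatives, symmetric in
$x_1,\dots,x_k$, equal to one on $\Gamma$, and supported where $|\bx|\ge1$,
$|z|\le2\delta|y|$ and $|x_j|\ge3\delta|y|$ for all $j\le k$.

We use a slightly tilted norm as the weight. Fix $\varepsilon\in(0,1)$ and
$a_\pm>0$ with
\[
 a_-(1+\varepsilon)<\alpha_0<a_+(1-\varepsilon),\qquad a_+(1+\varepsilon)<\gamma,
\]
and put $t=|y|+\varepsilon x_{1,1}$. This function is convex. On $\supp\chi$,
\begin{equation}\label{tilt}
 t''(\nabla t,\nabla t)=\frac{\varepsilon^2}{|y|}\Big(1-\frac{x_{1,1}^2}{|y|^2}\Big)
 \ge\frac{9\varepsilon^2\delta^2}{|y|},
\end{equation}
because $|x_2|\ge3\delta|y|$. This is where $k\ge2$ enters.

Let $\vartheta$ be smooth and non-increasing, equal to $a_+$ on $(-\infty,0]$ and
to $a_-$ on $[1,\infty)$. For $0<\mu<1$ and $n\ge1$ define $f$ by $f(0)=0$ and
$f'(s)=\vartheta(\mu\ln(s/n))$. Then $|f^{(j+1)}(s)|\le C\mu s^{-j}$ for
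$j=1,2,3$. Put $\phi=f(t)$ and $u=\chi e^\phi\Psi$. By the choice of $a_-$ we have
$u\in W^{2,2}$. Below, $c,C>0$ do not depend on $\mu$ and $n$.

We estimate the terms of \eqref{comm}. By \eqref{good}, $\|\mathcal R\|\le C$.
Since $\phi''=f't''+f''\,\nabla t\otimes\nabla t$, \eqref{tilt} gives on
$\supp\chi$
\[
 \phi''\ge-\frac{C\mu}{|y|},\qquad
 \phi''(\nabla\phi,\nabla\phi)\ge\frac{c-C\mu}{|y|},\qquad
 |\Delta^2\phi|\le\frac C{|y|^3}.
\]
The terms of $V$ which depend only on $z$ do not contribute to
$\nabla\phi\cdot\nabla V$. The terms $-Z/|x_i|$ with $i\le k$, and $|x_i-x_j|^{-1}$
with $i\le k<j$, contribute $O(|y|^{-2})$ on $\supp\chi$. For large $n$ we have
$f''+2f'^2\ge0$, so $G=e^{2\phi}$ is convex. Since
$|u|^2\nabla\phi=\frac12\chi^2|\Psi|^2\nabla G$, Lemma~\ref{lem:rep} allows us to
drop the terms $|x_i-x_j|^{-1}$ with $i<j\le k$ from \eqref{comm}. Finally, $\phi$
is Lipschitz uniformly in $\mu$ and $n$, so \eqref{apriori} and \eqref{good} imply
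\[
 \int\frac{|\nabla u|^2}{|y|}\le C\int\frac{e^{2\phi}|\Psi|^2}{1+|y|}
 \le C\int\frac{|u|^2}{|y|}+C .
\]
Altogether,
\[
 \int\Big(c-C\mu-\frac C{|y|}\Big)\frac{|u|^2}{|y|}\le C .
\]
Fix $\mu$ small. On bounded sets $u$ is bounded uniformly in $n$, so
$\int|u|^2/|y|$ is bounded uniformly in $n$. As $n\to\infty$, $\phi$ increases to
$a_+t\ge a_+(1-\varepsilon)|y|$. Monotone convergence and \eqref{good} yield
$\beta_k\ge a_+(1-\varepsilon)>\alpha_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asy}}
We now write $\alpha=\alpha_0$ and $\bx=(x_1,z)$.

\begin{lemma}\label{lem:fin}
The rotations of $\psi$ span a space of finite dimension.
\end{lemma}

\begin{proof}
Fix $0<a<b<\alpha$. Consider the rotation invariant space of all $\varphi$ with
$H\varphi=E\varphi$ and $e^{b|\bx|}\varphi\in L^2$. By \eqref{kappa}, the averaged
density of each such $\varphi$, multiplied by $e^{ar}$, is non-increasing for
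$r>2Z/a^2$. So the $L^2$-unit ball of this space has uniformly small tails, and
it is bounded in $W^{2,2}$. It is therefore precompact in $L^2$.
\end{proof}

Write $H=-\Delta_1+h+I$, where $h=-\Delta_z+V_{N-1}(z)$ is the operator \eqref{H}
for $N-1$ electrons and
\[
 I=-\frac Zr+\sum_{j\ge2}\frac1{|x_1-x_j|}.
\]
We let $h$ act on vectors whose components have the same antisymmetry in $z$ as
those of $\Psi$. Thus $h$ is a finite direct sum of copies of the ions. Let $\Pi$
be the projection onto $\ker(h-\lambda)$, and let $\mathcal C=-2\Delta_z+V_{N-1}$.

Since $\lambda\notin\mathcal T$, either $\lambda<\inf\sigma_{\rm ess}(h)$, or
$\lambda$ is not a threshold of the $(N-1)$-electron operator. In both cases the
following facts hold; see \cite{CT}, \cite{FH} and \cite[Chapter 4]{CFKS}. The
projection $\Pi$ has finite rank, possibly zero, and its range consists of
exponentially decaying functions. The virial theorem gives $\Pi\mathcal C\Pi=0$.
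For some $c>0$ and some open interval $J\ni\lambda$,
\begin{equation}\label{mourre}
 \mathcal C\ge c\quad\text{on the range of } \mathbf 1_{J\setminus\{\lambda\}}(h).
\end{equation}
In the first case this range can be taken to be $\{0\}$, and in the second case
\eqref{mourre} is the Mourre estimate.

\begin{lemma}\label{lem:Pi}
Let $0<\delta<1/10$. For every large $R$ there is $r$ with $|r-R|\le\delta R$ and
$\|(1-\Pi)\Psi(r)\|\le\delta\|\Psi(r)\|$.
\end{lemma}

\begin{proof}
The $L^2$-norm of $e^{\alpha r}\Psi$ on $\{r\le2R,\ |z|\ge R/6\}$ is exponentially
small in $R$. Together with \eqref{rate} and \eqref{apriori}, this gives
$\varepsilon=\varepsilon(R)\to0$, $\varepsilon\ge R^{-1/2}$, such that
\begin{gather*}
 |\Psi|+|\nabla\Psi|\le e^{\varepsilon R-\alpha|\bx|}\quad\text{for }|\bx|\le2R,\\
 \int_{R<r<R+1,\ |z|<R/6}e^{2\alpha r}|\Psi|^2\,d\bx\ge e^{-2\varepsilon R}.
\end{gather*}
Put $\sigma=\alpha/6$, $\mu=\sqrt\varepsilon$, $d^2=(r-R)^2+|z|^2$, and
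\[
 \phi=\alpha r+\frac{\sigma|z|^2-\mu(r-R)^2}R .
\]
Let $\chi$ be a fixed smooth function of $d/R$, equal to one for $d\le R/5$ and to
zero for $d\ge R/4$. Let $u=\chi e^\phi\Psi/\|\chi e^\phi\Psi\|$, and normalize
$\mathcal R$ in \eqref{conj} accordingly. On $\supp\chi$ we have
$|\bx|-r\ge|z|^2/(3R)$. Hence, for large $R$,
\begin{equation}\label{conc}
 |u|+|\nabla u|+|\mathcal R|\le Ce^{2\varepsilon R-\mu d^2/R}.
\end{equation}
So $u$ and $\nabla u$ are concentrated where $d=o(R)$, and $\|\mathcal R\|$
decays faster than any power of $R$. The scalar product of \eqref{conj} with $u$
shows that $u$ is bounded in $W^{1,2}$.

The Hessian of $\phi$ equals $2\sigma/R$ in the variables $z$ and $-2\mu/R$ in the
radial direction of $x_1$, and it is positive in the angular directions. On
$\supp\chi$ we have $\Delta^2\phi=0$ and $\nabla I=O(R^{-2})$. Also
$z\cdot\nabla V_{N-1}=-V_{N-1}$. Thus \eqref{comm}, multiplied by $R$, gives
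\begin{equation}\label{small}
 \tfrac R2\|Au\|^2+2\sigma\langle u,\mathcal Cu\rangle\le C\mu+C/R\to0 .
\end{equation}
As $\mathcal C$ is bounded below, $Au\to0$ in $L^2$. By \eqref{conc} this means
that $\partial_ru\to0$. The factor $\chi e^\phi$ is rotation invariant, so
$\|\sum_jx_j\times\nabla_ju\|\le C$ by Lemma~\ref{lem:fin}. Hence
\[
 \|x_1\times\nabla_1u\|\le C+C\big\||z|\nabla u\big\|=o(R).
\]
We conclude that $\nabla_1u\to0$. By \eqref{conj} and \eqref{conc},
$(-\Delta_1+h-\lambda)u\to0$. Taking the scalar product with
$\operatorname{sgn}(h-\lambda)u$, we find
\begin{equation}\label{spec}
 \langle u,|h-\lambda|\,u\rangle\to0 .
\end{equation}

Write $u=\Pi u+u'+u''$ with $u'=\mathbf 1_{J\setminus\{\lambda\}}(h)u$. By
\eqref{spec}, $u''\to0$ in the form norm of $h$. The operator $\Pi\mathcal C$ is
bounded and of finite rank in the variables $z$. So
$\|\Pi\mathcal C\,\mathbf 1_{(0,\eta)}(|h-\lambda|)\|\to0$ as $\eta\to0$, and
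\eqref{spec} gives $\Pi\mathcal Cu'\to0$. Therefore
$\langle u,\mathcal Cu\rangle\ge c\|u'\|^2-o(1)$ by \eqref{mourre}. Now
\eqref{small} shows that $u-\Pi u\to0$.

Since $\Pi$ has finite rank, $u_0=e^{-\sigma|z|^2/R}u$ satisfies $u_0-\Pi u\to0$
as well. So $(1-\Pi)u_0\to0$, while the norm of $u_0$ on $\{|r-R|\le\delta R\}$
tends to one. On this set $u_0$ equals $\Psi$ times a function of $r$, up to an
exponentially small error in $L^2$. The lemma follows.
\end{proof}

In particular $\Pi\ne0$, so $\lambda$ is an eigenvalue of an ion. Put
$Z_*=Z-N+1$ and $w(r)=r\Psi(r)$. By Lemma~\ref{lem:fin}, $\Pi w$ contains only
finitely many spherical harmonics in $x_1/r$. The decay of the functions in the
range of $\Pi$ gives $\|\Pi(I+Z_*/r)\|=O(r^{-2})$. Applying $\Pi$ to $H\Psi=E\Psi$
we therefore obtain
\[
 (\Pi w)''=\Big(\alpha^2-\frac{Z_*}r\Big)\Pi w+q,\qquad
 \|q(r)\|\le Cr^{-2}\|w(r)\| .
\]
Let $Y$ be the Whittaker solution of $Y''=(\alpha^2-Z_*/r)Y$ with
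$Y\sim r^{Z_*/2\alpha}e^{-\alpha r}$. It satisfies $Y'/Y=-\alpha+O(1/r)$. Put
$g=\Pi w/Y$ and $M=\|w\|/Y$, so that $\|g\|\le M$. By Lemma~\ref{lem:kappa}, with
$a\uparrow\alpha$, we have $M'/M\to0$ and $M'/M\le C/r$.

Now $(Y^2g')'=Yq$, so $Y^2g'$ has a limit at infinity. The limit is zero, since
$g$ grows subexponentially. Thus
\[
 \|g'(r)\|\le CY(r)^{-2}\int_r^\infty s^{-2}Y(s)^2M(s)\,ds\le Cr^{-2}M(r).
\]
Let $\delta$ be small and $r$ large. Lemma~\ref{lem:Pi} provides
$r'\in[(1-\delta)r,r]$ with $\|g(r')\|\ge(1-\delta)M(r')$. On $[r',r]$ we have
$M\le(1+C\delta)M(r')$, and so
\[
 \|g(r)\|\ge(1-\delta-C/r)M(r')\ge(1-C\delta)M(r).
\]
Hence $\|g\|/M\to1$ and $\|g'\|\le Cr^{-2}\|g\|$. By Gronwall's inequality $g$ has
a limit $g_\infty\ne0$, and $w/Y\to g_\infty$.

This proves \eqref{asy} in $L^1(\Sp)$, with
$\mathcal A(\omega)=\int|g_\infty(\omega,z)|^2dz$. By Lemma~\ref{lem:fin} the
functions $\omega\mapsto\rho(r\omega)$ are polynomials of bounded degree. So
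$\mathcal A$ is a polynomial, and the convergence is uniform. \qed

\subsection{Proof of Theorem~\ref{thm:Z}}
As in \cite[Section 3]{Goto}, we perturb around the atom without repulsion. After
scaling lengths by $Z$, the operator $Z^{-2}H$ becomes
\[
 H^0+\frac1Z\sum_{i<j}\frac1{|x_i-x_j|},\qquad
 H^0=\sum_j\Big(-\Delta_j-\frac1{|x_j|}\Big).
\]
Let $E^0$ be the ground state energy of $H^0_{N_1,N_2}$, and let $n$ be its
highest occupied shell. As $Z\to\infty$,
\[
 E/Z^2\to E^0,\qquad \Sigma_1/Z^2\to\Sigma^0:=E^0+\frac1{4n^2},\qquad
 \liminf\Sigma_2/Z^2>\Sigma^0 .
\]
In particular $\epsilon>0$ and $\alpha_0>0$ for large $Z$.

Suppose that $\alpha_0/Z>a>0$ along a sequence of normalized ground states with
$Z\to\infty$. A subsequence converges in $L^2$ to a ground state of
$H^0_{N_1,N_2}$. By \eqref{kappa}, $r^{-2/a}e^{2ar}\rt(r)$ is non-increasing for
$r>2/a^2$ in the scaled variables, and this property passes to the limit. The
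limit has an electron in the $n$-th shell, so its averaged density is at least
$ce^{-r/n}$ for large $r$. Hence $a\le1/(2n)$. It follows that
$\limsup\lambda/Z^2\le\Sigma^0$, so $\lambda<\Sigma_2$ for large $Z$. By
Theorem~\ref{thm:asy}, $\lambda$ is an eigenvalue of an ion, and
$\lambda/Z^2\to\Sigma^0$.

In case (i), $\Sigma^0$ is a simple isolated eigenvalue of $H^0_{N_1-1,N_2}$, and it
lies below the spectrum of $H^0_{N_1,N_2-1}$. Hence $\lambda=\Sigma_1$ for large
$Z$.

For (ii), take $N_1,N_2$ from Proposition~\ref{prop:ex} below, and suppose that
$\lambda=\Sigma_1$. By Lemma~\ref{lem:Pi} there is a ground state $\varphi$ of
$H_{N_1-1,N_2}$ for which $x\mapsto\int\overline{\varphi(z)}\,\psi(x,z)\,dz$ is not
identically zero. By Proposition~\ref{prop:ex}, this function on $\R^3$ is even
and has angular momentum $3$. That is impossible, so $\lambda>\Sigma_1$. \qed

\appendix
\section{}

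\begin{prop}\label{prop:ex}
There are $N_1,N_2$ such that, for all large $Z$, we have
$E_{N_1-1,N_2}<E_{N_1,N_2-1}$ and the following holds. All ground states of
$H_{N_1,N_2}$ have total angular momentum $3$, all ground states of $H_{N_1-1,N_2}$
have total angular momentum $0$, and all these states have the same parity.
\end{prop}

We scale so that $2Z^{-2}H=\sum_j(-\frac12\Delta_j-|x_j|^{-1})+Z^{-1}W$, where $W$
is the repulsion. Let $W_0$ be the compression of $W$ to the ground state space
of the unperturbed operator. As $Z\to\infty$, the limit points of normalized
ground states are lowest eigenvectors of $W_0$. It therefore suffices to find
the symmetry of the latter. We take
\[
 n_1=n,\quad n_2=\lfloor\theta n\rfloor,\qquad
 N_1=18+\sum_{m<n_1}m^2,\quad N_2=24+\sum_{m<n_2}m^2,
\]
and choose first $\theta>0$ small, then $n$ large. The inequality between the
energies holds because $n_2<n_1$.

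The shells below $n_i$ are filled in the $i$-th group. Let $\gamma_n$ be the
projection onto the shells $m<n$, and let $\varrho_n$ be its density. Up to a
constant, $W_0=T+W_v$. Here $W_v\ge0$ is the mutual repulsion of the $42$ valence
electrons ($41$ for the ion). The one-body operator $T$ assigns the energy
$D_\ell-K_\ell$ to a valence orbital $\varphi$ of the $i$-th group with angular
momentum $\ell$, where
\[
 D_\ell=\iint\frac{|\varphi(x)|^2(\varrho_{n_1}+\varrho_{n_2})(y)}{|x-y|},\qquad
 K_\ell=\iint\frac{\overline{\varphi(x)}\,\gamma_{n_i}(x,y)\,\varphi(y)}{|x-y|}.
\]

We need some facts on the normalized reduced radial functions $u_{n\ell}$ of
hydrogen. The virial theorem gives $\int u_{n\ell}^2/r=n^{-2}$ and
$\|u_{n\ell}'\|\le1/n$, whence $u_{n\ell}^2\le2/n$. By Kramers' relation
\[
 \frac{k+1}{n^2}\langle r^k\rangle=(2k+1)\langle r^{k-1}\rangle
 -\frac k4\big((2\ell+1)^2-k^2\big)\langle r^{k-2}\rangle,
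\]
the moments of $r/n^2$ converge for fixed $\ell$. They identify the weak limit
\begin{equation}\label{p}
 n^2u_{n\ell}(n^2s)^2\,ds\to p(s)\,ds,\qquad
 p(s)=\frac1\pi\Big(\frac2s-1\Big)^{-1/2}\mathbf 1_{(0,2)}(s).
\end{equation}
The density of the filled $m$-th shell is
$\frac1{2\pi}\int_r^\infty u_{m0}(s)^2s^{-2}ds$; see \cite{March}. It is decreasing
and at most $\min(r^{-2},r^{-1}m^{-2})$. Summing over $m<n$, we get from \eqref{p}
and dominated convergence that
\begin{equation}\label{TF}
 \varrho_n(r)\le Cr^{-3/2},\qquad
 n^3\varrho_n(n^2s)\to\frac1{6\pi^2}\Big(\frac2s-1\Big)_+^{3/2}.
\end{equation}
By monotonicity the convergence is locally uniform in $s>0$.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that, for large $n$ and in both groups, $D_\ell-K_\ell$ lies at
least $c/n$ below $D_4-K_4$ if $\ell<4$, and at least $c/n$ above it if $\ell>4$.
\end{lemma}

\begin{proof}
In this proof $n$ stands for $n_i$. We compare consecutive $D_\ell$ by ladder
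operators, as in the level ordering theorem of \cite{GM}. Let $u=u_{n,j-1}$,
$v=u_{nj}$, $b=j/r-1/j$ and $\beta^2=j^{-2}-n^{-2}$. With suitable signs,
$u'=bu-\beta v$ and $v'=\beta u-bv$. Hence $(uv)'=\beta(u^2-v^2)$ and
$(u^2+v^2)'=2b(u^2-v^2)$. By Newton's theorem,
$D_j-D_{j-1}=\int(\varrho_{n_1}+\varrho_{n_2})\,w(|x|)\,dx$, where
\[
 w(r)=\int_0^\infty\frac{v(s)^2-u(s)^2}{\max(r,s)}\,ds
 =\frac1{2j}\Big(u^2+v^2-\frac{2b}\beta uv\Big).
\]
The function $w$ vanishes at $0$ and at $\infty$, and $w'=uv/(\beta r^2)$. So
$w\ge0$ at its critical points, and therefore everywhere. In particular $D_\ell$
is non-decreasing in $\ell$. Eliminating $u$ gives
\[
 2j\beta^2w=\tfrac12(v^2)''+\Big(\frac4r-\frac2{n^2}-\frac{2j^2+j}{r^2}\Big)v^2 .
\]
For fixed $j$, the non-negative functions $n^4w(n^2s)$ thus converge to
$j(2/s-1)p(s)$ as distributions, and hence as measures, on $(0,\infty)$. With
\eqref{TF},
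\begin{equation}\label{D}
 \liminf_{n\to\infty}n(D_j-D_{j-1})\ge\frac{2j}{3\pi^2}\int_0^2(2-s)^2ds
 =\frac{16j}{9\pi^2}>0.18\,j .
\end{equation}

For $K_\ell$ we use the formula
$|x-y|^{-1}=\pi^{-1}\iint\mathbf 1_B(x)\mathbf 1_B(y)\,t^{-5}dz\,dt$, with
$B=B(z,t)$, from \cite{FL}. Since
$\|\gamma_n\mathbf 1_B\varphi\|^2\le\min(1,\int_B\varrho_n)\|\mathbf 1_B\varphi\|^2$,
it yields $0\le K_\ell\le\int u_{n\ell}^2\,X_n\,dr$, where
\[
 X_n(r)=\frac43\int_0^\infty
 \min\Big(1,\frac{4\pi}3t^3\varrho_n\big((r-2t)_+\big)\Big)\frac{dt}{t^2}.
\]
Splitting at $t=r/4$ shows that $X_n\le C(r^{-1/2}+r^{-1})$. So $K_\ell\le C/n$ for
all $\ell$, and the region $r<\delta n^2$ contributes at most
$C(\sqrt\delta/n+n^{-2})$. By \eqref{TF},
$nX_n(n^2s)\to2(2/9\pi)^{1/3}(2/s-1)_+^{1/2}$ locally uniformly. For fixed $\ell$,
\eqref{p} now gives
\begin{equation}\label{K}
 \limsup_{n\to\infty}nK_\ell\le\frac4\pi\Big(\frac2{9\pi}\Big)^{1/3}<0.53 .
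\end{equation}
For $\ell$ in any bounded range the lemma follows from \eqref{K} and from \eqref{D}
with $j=4,5$. For $\ell$ beyond a large constant it follows from \eqref{D}, the
monotonicity of $D_\ell$, and $K_\ell\le C/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $P$ project onto the lowest eigenspace of $T$. By Lemma~\ref{lem:gap}, the
$16$ orbitals with $\ell\le3$ are then filled in both groups. Of the nine orbitals
with $\ell=4$, the first group occupies two (one for the ion) and the second group
eight. All these states have the same parity.

The average of $|x-y|^{-2}$ over $|x|=r$, $|y|=s$ is
$\frac1{2rs}\ln\frac{r+s}{|r-s|}$. We use $\int u_{n\ell}^2/r=n^{-2}$ where
$|r-s|\ge r/n^3$, and also $u_{n\ell}^2\le2/n$ elsewhere. This gives
$\|W_vP\|^2\le Cn^{-4}\ln n$. Since $W_v\ge0$,
\[
 T-\min T+W_v\ge PW_vP+\frac c{2n}(1-P)-Cn^{-3}\ln n .
\]
So it suffices to show that $PW_vP$, on the range of $P$, is lowest in the
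asserted angular momentum by a margin of order $n^{-2}$.

Let $\mathcal Y$ be the space of spherical harmonics of degree $4$. The filled
subshells contribute a constant to $PW_vP$. We identify $\bigwedge^8\mathcal Y$
with the space $\mathcal Y$ of one hole, which reverses the sign of the
multipoles. The expansion in Legendre polynomials $P_k$ shows that, up to a
constant, $PW_vP$ is the compression to
$(\mathcal Y\wedge\mathcal Y)\otimes\mathcal Y$ of
\begin{equation}\label{eff}
 \sum_{k=2,4,6,8}\Big(F_kP_k(\omega_1\cdot\omega_2)
 -G_kP_k(\omega_1\cdot\omega_3)-G_kP_k(\omega_2\cdot\omega_3)\Big).
\end{equation}
For the ion only the middle term remains, on $\mathcal Y\otimes\mathcal Y$. Here
$F_k$ and $G_k$ are the integrals of $\min(r,s)^k\max(r,s)^{-k-1}$ against
$u_{n_1,4}(r)^2u_{n_1,4}(s)^2$ and $u_{n_1,4}(r)^2u_{n_2,4}(s)^2$.

The square of this kernel is at most $1/(rs)$. This gives uniform integrability,
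so the limits can be computed from \eqref{p}. The substitution $s=2\sin^2t$ gives
$n^2F_k\to16J_k/\pi^2$, where
\[
 J_k=\int_0^{\pi/2}\sin^{-2k}t\int_0^t\sin^{2k+2}t'\,dt'\,dt .
\]
Two partial integrations show that $a_k=\frac{2k(k+1)}{2k+1}J_k$ obeys
$a_k=a_{k-1}+k/(4k^2-1)$, with $a_0=0$. For $G_k$ we use
$p(s)\sim\sqrt s/(\pi\sqrt2)$ as $s\to0$. We obtain, with $c_0>0$ independent of
$k$, and with $o(\theta)$ referring to $\theta\to0$,
\begin{align*}
 \lim_{n\to\infty}n^2F_k&=\frac2{\pi^2}f_k,&
 f_k&=\frac{2k+1}{k(k+1)}\sum_{i=1}^k\frac{4i}{4i^2-1},\\
 \lim_{n\to\infty}n^2G_k&=c_0\theta g_k+o(\theta),&
 g_k&=\frac1{2k+3}+\frac1{2k-1}.
\end{align*}

It remains to do the angular algebra. Consider tensor operators of rank $k$ on
two multiplets with angular momenta $a$ and $b$. In total angular momentum $L$,
their scalar product equals its value for $L=a+b$ multiplied by
\[
 R_k(a,b;L)=\sum_{i=0}^k(-1)^i\binom ki\binom{k+i}i
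 \frac{[a+b-L]_i\,[a+b+L+1]_i}{[2a]_i\,[2b]_i},
\]
where $[x]_i=x(x-1)\cdots(x-i+1)$. This is Racah's formula \cite{Racah}, with the
$6j$-symbol written as a Racah polynomial \cite{Wilson}. The value for $L=a+b$ is
the product of the expectations of the zero components in the two highest weight
vectors. The expectation $q_k$ of $P_k(\omega\cdot e_3)$ in $Y_{4,4}$ is
\[
 q_2=-\tfrac4{11},\qquad q_4=\tfrac{18}{143},\qquad
 q_6=-\tfrac4{143},\qquad q_8=\tfrac7{2431},
\]
and in $Y_{4,3}$ it is $(1-k(k+1)/8)\,q_k$.

\emph{The ion.} Identify $\mathcal Y\otimes\mathcal Y$ with the matrices $X$ on
$\mathcal Y$. By the addition theorem, $P_k(\omega_1\cdot\omega_3)$ acts as
$X\mapsto\sum_mB_mXB_m$, with real symmetric $B_m$ such that $\sum_mB_m^2$ is a
scalar. By the Cauchy--Schwarz inequality, its largest eigenvalue is attained at
$X=1$, that is, at $L=0$. For $k=2$ the formula for $R_2(4,4;L)$ shows that it is
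attained only there. As $G_k\ge0$ and $n^2G_2$ has a positive limit, $L=0$ is
lowest by a margin of order $n^{-2}$.

\emph{The atom.} In the limit $n\to\infty$ with $\theta$ small, the first term of
\eqref{eff} dominates. Up to a positive factor, its eigenvalues on
$\mathcal Y\wedge\mathcal Y$ are the rational numbers
$e(L)=\sum_kf_kq_k^2R_k(4,4;L)$. With errors less than $10^{-4}$,
\[
 \begin{array}{c|cccc}
 L&1&3&5&7\\\hline
 e(L)&0.3089&-0.0160&-0.1782&-0.1797
 \end{array}
\]
So the pair has angular momentum $7$, with highest weight vector
$Y_{4,4}\wedge Y_{4,3}$. To first order in $\theta$, the other two terms of
\eqref{eff} split this level by a positive multiple of
\[
 e'(L)=-\sum_kg_k\Big(2-\frac{k(k+1)}8\Big)q_k^2\,R_k(7,4;L),\qquad 3\le L\le11 .
\]
To the same accuracy,
\begin{gather*}
 \begin{array}{c|ccccc}
 L&3&4&5&6&7\\\hline
 e'(L)&-0.1021&-0.0910&-0.0252&0.0165&0.0561
 \end{array}\\
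 \begin{array}{c|cccc}
 L&8&9&10&11\\\hline
 e'(L)&0.0629&0.0697&0.0056&-0.0764
 \end{array}
\end{gather*}
The minimum is attained only at $L=3$. Fix $\theta$ so small that $L=3$ is
strictly lowest for the limit of $n^2$ times \eqref{eff}. Then take $n$ large.
\end{proof}

\end{document}
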